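# Uniqueness, eventual regularity and sharp-order dimension bounds for attractors of doubly nonlinear parabolic equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $\alpha(u_t)-\Delta u+W'(u)\ni f$ on a bounded domain $\Omega\subset\mathbb R^N$, for any $N$. The graph $\alpha$ is strongly monotone and Lipschitz near $0$. The potential $W$ is coercive and $\lambda$-convex, and may be nonsmooth. We prove that strong solutions are unique and that every bounded finite-energy datum becomes regular in finite time. We construct global and exponential attractors, and bound the fractal dimension of the global attractor by $C\lambda^{N/2}|\Omega|$. If $\alpha$ is $C^1$ near $0$, then $C$ depends only on $N$. The order in $\lambda$ is optimal.

## 1. Known and new results

Let $\Omega\subset\mathbb R^N$ be a bounded smooth domain. Writing $W'=\gamma-\lambda\,\mathrm{id}$, we consider
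$$
z-\Delta u+\xi-\lambda u=f,\qquad z\in\alpha(u_t),\quad \xi\in\gamma(u),\qquad u|_{\partial\Omega}=0. \tag{1}
$$

### Previous work

Schimperna and Segatti [SS] assume that $N\le3$, that $\alpha\in C^1(\mathbb R)$ with $\alpha'\ge\sigma>0$, and that $W\in C^{1,1}_{\rm loc}(I)$ on an open interval $I$, with $W'(r)\operatorname{sign}r\to\infty$ at its ends. Their phase space is
$$\mathcal X_2=\{u\in H^2\cap H^1_0: W'(u)\in L^2\}.$$
They show that from each datum *at least one* solution regularizes for $t>0$, and they leave uniqueness from $t=0$ open. For the regularizing solutions they obtain a global attractor in $\mathcal X_2$ and an exponential attractor in $H^1_0$, without a quantitative dimension bound. They explicitly exclude obstacle potentials and graphs $\alpha$ that are multivalued or not everywhere defined.

Existence for more general graphs is treated in [CV, SSS]. Global attractors without uniqueness or dimension bounds are constructed in [Se, Ak, RSS], under growth conditions on the dissipation. Efendiev and Zelik [EZ] prove uniqueness and finite dimensionality for a three-dimensional equation with regular nonlinearities whose $u_t$-term may degenerate.

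For **linear** $\alpha$ and smooth $W$, the dimension bound $O(\lambda^{N/2})$ is classical [Te]. For linear $\alpha$ and obstacle potentials, finite dimensionality is due to Segatti and Zelik [SZ]. For linear $\alpha$ and nonsmooth graphs $\gamma$, the best bound I know is $O(\lambda^N\log^2\lambda)$, by Pražák, Priyasad and Zelina [PPZ]. They pose the gap to $\lambda^{N/2}$ as an open problem.

### Setting

We use three hypotheses.

* **(H1)** $\sigma,\lambda>0$ and $f\in L^\infty(\Omega)$. Both $\alpha-\sigma\,\mathrm{id}$ and $\gamma$ are maximal monotone graphs containing $(0,0)$.
* **(H2)** For some $\delta>0$, $\alpha$ is single-valued and $\Lambda$-Lipschitz on $[-3\delta,3\delta]$.
* **(H3)** For some $\rho_0>0$, we have $(\xi-\lambda r)\operatorname{sign}r\ge\|f\|_\infty+1$ whenever $\xi\in\gamma(r)$ and $|r|\ge\rho_0$.

The hypotheses of [SS] imply all three. Condition (H3) is automatic if $\gamma$ has bounded domain. Put
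$$
\mu=\frac\lambda\sigma,\qquad \kappa=\lim_{K\downarrow0}\frac{\operatorname{ess\,sup}_{[-K,K]}\alpha'}{\operatorname{ess\,inf}_{[-K,K]}\alpha'} .
$$
Thus $\kappa=1$ if $\alpha$ is $C^1$ near $0$.

A *strong solution* on $[0,T]$ is a function $u\in H^1(0,T;L^2)\cap L^2(0,T;H^2\cap H^1_0)$ satisfying (1) a.e., with $z,\xi\in L^2(\Omega\times(0,T))$. All $\mathcal X_2$-solutions of [SS] are strong solutions.

Write $\gamma=\partial j$ with $j\ge j(0)=0$, and set
$$
\Phi(u)=\int_\Omega \Big(\tfrac12|\nabla u|^2+j(u)\Big),\qquad E(u)=\Phi(u)-\int_\Omega\Big(\tfrac\lambda2u^2+fu\Big),
$$
$$
[u]=\inf\{\|\Delta u-\xi+\lambda u+f\|_\infty:\ \xi\in L^\infty,\ \xi\in\gamma(u)\text{ a.e.}\}.
$$
Define
$$
X_R=\{u\in H^1_0:\|u\|_\infty\le R,\ \Phi(u)\le R\},\qquad D_R=\{u\in H^1_0:\|u\|_\infty\le R,\ [u]\le R\}.
$$
Our phase space is $X=\bigcup_R X_R$. The set of regular data is $D=\bigcup_R D_R$, which is the space $\mathcal X_\infty$ of [SS]. For $N\le3$, each bounded subset of $\mathcal X_2$ lies in some $X_R$.

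On $H^1_0$ we also use the norm
$$\|w\|_*=\inf\{\|\nabla M\|_2: M\in H^1_0,\ M\ge|w|\}.$$
It satisfies $c\|w\|_2\le\|w\|_*\le\|\nabla w\|_2$.

### New results

**Theorem 1.** *Assume (H1), and let $N\ge1$. Any two strong solutions satisfy*
$$
\|(u-v)^+(t)\|_\infty\le e^{\mu t}\|(u-v)^+(0)\|_\infty,\qquad \|(u-v)(t)\|_*\le 2e^{\mu t}\|(u-v)(0)\|_*. \tag{2}
$$
*In particular, strong solutions are unique and preserve order.*

Hence, in [SS], *every* $\mathcal X_2$-solution is regularizing, and their multivalued semiflow is a semigroup.

**Theorem 2.** *Assume (H1)–(H3), and let $N\ge1$. Every $u_0\in D$ has a global strong solution. The solution operators extend uniquely to a semigroup $S(t)$ on $X$ satisfying (2), and every strong solution starting in $X$ is one of its trajectories. Moreover:*

**(a)** *There is a compact, positively invariant set $\mathcal B\subset C^1(\overline\Omega)$, contained in some $D_{R_*}$, such that for each $R$ we have $S(t)X_R\subset\mathcal B$ for all $t$ beyond some time $T_R$. From then on the trajectories are strong solutions, and $u_t,z,\xi,\Delta u$ are bounded in $L^\infty$ independently of $R$ and $t$.*

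**(b)** *There are compact sets $\mathcal A\subset\mathcal M\subset\mathcal B$ with $S(t)\mathcal A=\mathcal A$ and $S(t)\mathcal M\subset\mathcal M$. In the sup norm, $\mathcal A$ attracts every $X_R$, and $\operatorname{dist}(S(t)X_R,\mathcal M)\le C_Re^{-\nu t}$ with $\nu>0$ independent of $R$. Their fractal dimensions in this norm satisfy*
$$
\dim_F\mathcal A\le C(N,\kappa)\,\lambda^{N/2}|\Omega|,\qquad \dim_F\mathcal M\le C(N,\kappa)\,\lambda^{N/2}|\Omega|+1. \tag{3}
$$

**(c)** *Attraction, exponential attraction (for $t\ge T_R$) and finiteness of the dimensions also hold in $C^1(\overline\Omega)$. If $\alpha$ is locally Lipschitz on $\mathbb R$ and $\gamma$ is a locally Lipschitz function on an open interval, they hold in the metric*
$$d_\infty(u,v)=\|u-v\|_\infty+\|\Delta u-\Delta v\|_\infty+\|\gamma(u)-\gamma(v)\|_\infty .$$

Under the hypotheses of [SS], the bound (3) is independent of $\alpha$ and $f$, and depends on $W$ only through $\lambda$. The theorem also closes the gap in [PPZ].

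**Corollary 3.** *Let $\alpha(r)=\sigma r$, and assume (H1) and (H3). The global attractor of the usual $L^2$ semigroup has fractal dimension at most $C_N\lambda^{N/2}|\Omega|$, in $L^\infty$ and hence in $L^2$.*

Section 7 shows that the order in (3) is optimal, that (H2) cannot be dropped, and that boundedness of the data cannot be dropped when $N\ge4$. We do not treat Neumann conditions or the degenerate case $\sigma=0$.

## 2. A maximum principle

The idea is to test with the time derivative of a running maximum. This is a one-sided play operator in the sense of hysteresis theory [Vi].

**Lemma 4.** *Let $w\in H^1(0,T;L^2)\cap L^2(0,T;H^2)$ have nonpositive trace on $\partial\Omega$. Suppose that*
$$\Delta w\ge0\quad\text{a.e. on }\{w>0,\ w_t>0\}.$$
*Let $M_0\in H^1_0$ satisfy $M_0\ge w(0)^+$, and put $M(t)=\max\{M_0,\sup_{s\le t}w(s)\}$. Then $M(T)\in H_0^1$ and $\|\nabla M(T)\|_2\le\|\nabla M_0\|_2$. In particular, $w(0)\le0$ implies $w\le0$.*

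*Proof.* Let $h=T/n$ and $w_0=w(0)$. For $k\ge1$, let $w_k$ be the mean of $w$ over $((k-1)h,kh)$, and put $M_k=\max(M_{k-1},w_k)\in H^1_0$.

Almost everywhere on $\{M_k>M_{k-1}\}$ we have $\nabla M_k=\nabla w_k$, and elsewhere $\nabla(M_k-M_{k-1})=0$. Therefore
$$
-\int (M_k-M_{k-1})\Delta w_k=\int\nabla(M_k-M_{k-1})\cdot\nabla M_k\ge\tfrac12\|\nabla M_k\|_2^2-\tfrac12\|\nabla M_{k-1}\|_2^2 .
$$
Let $M^h$ be the piecewise linear interpolant of the $M_k$. Summing gives
$$
\tfrac12\|\nabla M^h(T)\|_2^2-\tfrac12\|\nabla M_0\|_2^2\le-\iint M^h_t\,\Delta w. \tag{4}
$$
Since $0\le M_k-M_{k-1}\le|w_k-w_{k-1}|$, the derivatives $M^h_t$ are bounded in $L^2(\Omega\times(0,T))$. For a.e. $x$, the function $w(x,\cdot)$ is absolutely continuous, so $M^h(x,\cdot)\to M(x,\cdot)$ uniformly. Hence $M^h_t\rightharpoonup M_t$ in $L^2$.

We have $M_t\ge0$. Almost everywhere on $\{M_t>0\}$ we also have $w=M>0$ and $w_t=M_t$. Thus $M_t\Delta w\ge0$ a.e., and the claim follows from (4) by lower semicontinuity. ∎

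*Proof of Theorem 1.* For a constant $k\ge0$, put $w=e^{-\mu t}(u-v)-k$. On $\{w>0,w_t>0\}$ we have $u>v$ and $(u-v)_t>\mu(u-v)$. There, (H1) gives
$$\Delta(u-v)\ge\sigma(u-v)_t-\lambda(u-v)\ge0 .$$
For the first estimate, apply Lemma 4 with $k=\|(u-v)^+(0)\|_\infty$ (if finite) and $M_0=0$. For the second, take $k=0$ and any $M_0\ge|u(0)-v(0)|$. Apply the lemma to $\pm w$ and add the two majorants. ∎

Now assume (H2) and (H3) as well, and let $c_0=\min(\delta,1/\Lambda)$. Every strong solution with bounded initial datum satisfies
$$
\|u(t)\|_\infty\le k(t):=\max\{\rho_0,\ \|u(0)\|_\infty-c_0t\}. \tag{5}
$$
Indeed, where $u>k$ and $u_t>k'$, we have $z\ge\alpha(-c_0)\ge-1$, so $\Delta u=z+\xi-\lambda u-f\ge0$. Lemma 4 applies to $u-k$, and likewise to $-u-k$.

## 3. The semigroup

From now on (H1)–(H3) hold. We use the following standard facts.

**(F1)** [BS] For $g\in L^\infty$, the problem $-\Delta u+\xi=g$, $\xi\in\gamma(u)$, has a unique solution in $H^2\cap H^1_0$, and $\|\xi\|_\infty\le\|g\|_\infty$. Consequently $D_R$ is bounded in every $W^{2,p}$ with $p<\infty$, is compact in $C^1(\overline\Omega)$, and lies in some $X_{R'}$. The infimum defining $[u]$ is attained for $u\in D$.

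**(F2)** [Br, Lemme 3.3] Let $u,z,\xi$ have the regularity of a strong solution and satisfy (1), except possibly for $z\in\alpha(u_t)$. Then
$$
\int_0^T\!\!\int_\Omega zu_t=E(u(0))-E(u(T)). \tag{6}
$$

**(F3)** (Minty's lemma.) Let $\alpha_n\to\alpha$ as maximal monotone graphs. If $z_n\in\alpha_n(v_n)$, $z_n\rightharpoonup z$ and $v_n\rightharpoonup v$ in $L^2$, and $\limsup\iint z_nv_n\le\iint zv$, then $z\in\alpha(v)$.

**(F4)** (Krylov–Safonov; see [Li, Ch. VII].) Consider bounded $W^{2,1}_{N+1}$ solutions of $aw_t-\Delta w=cw$ that vanish on $\partial\Omega$, where $a>0$ and $a,1/a,c$ are bounded. Away from the initial time they satisfy a Hölder estimate up to $\partial\Omega$, uniform in terms of these bounds.

**Proposition 5.** *For $u_0\in D$ there is a global strong solution. The functions $u_t,z,\xi,\Delta u$ are bounded on finite time intervals, and*
$$
\sigma|u_t|\le|z|\le e^{\mu t}[u_0]\ \text{ a.e.},\qquad [u(t)]\le e^{\mu t}[u_0]\ \text{ for all }t. \tag{7}
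$$
*On each $\overline\Omega\times[0,T]$ it is a uniform limit of solutions $u_n\in C^\infty(\Omega\times(0,\infty))$ of problems with smooth data. These data satisfy (H1) with the same $\sigma,\lambda$, and $\alpha_n'\le\Lambda$ on $[-2\delta,2\delta]$.*

*Proof. Step 1.* Suppose that $\alpha,\gamma,f$ are smooth and globally Lipschitz. Let $h\mu<1$ and $u^0=u_0$. Write
$$z^k=\Delta u^k-\gamma(u^k)+\lambda u^k+f,\qquad v^k=(u^k-u^{k-1})/h .$$
For $k\ge1$, define $u^k\in H^2\cap H^1_0$ by $\alpha(v^k)=z^k$. This is the Euler equation of a coercive, strictly convex functional. Subtracting consecutive equations gives
$$
z^k-h\lambda v^k-h\Delta v^k+\gamma(u^k)-\gamma(u^{k-1})=z^{k-1}.
$$
Choose $l\ge0$ with $\alpha(l)=\|z^{k-1}\|_\infty/(1-h\mu)$, and test with $(v^k-l)^+$. On $\{v^k>l\}$ we have $z^k-h\lambda v^k\ge(1-h\mu)z^k>z^{k-1}$, so $v^k\le l$. The lower bound is symmetric. Hence
$$\|z^k\|_\infty\le(1-h\mu)^{-k}[u_0].$$

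On finite time intervals this bounds $v^k$ and $u^k$. By (F1) it also bounds $\gamma(u^k)$ and $\Delta u^k$. Along a subsequence the interpolants of $u^k$ converge in $C([0,T];C^1(\overline\Omega))$, and those of $v^k,z^k$ converge weakly-$*$. By $\lambda$-convexity,
$$h\int z^kv^k\le E(u^{k-1})-E(u^k)+\tfrac\lambda2h^2\|v^k\|_2^2 .$$
Summing and using (F2) and (F3), we obtain $z\in\alpha(u_t)$. The bounds (7) pass to the limit.

The time difference quotients of $u$ are uniformly bounded and solve equations of the type in (F4). Hence $u_t$ is Hölder continuous for $t>0$. The coefficients of these equations are then uniformly Hölder. Bootstrapping with interior Schauder estimates gives $u\in C^\infty(\Omega\times(0,\infty))$.

*Step 2.* For general data, take the Yosida approximations of $\gamma$ and $\alpha-\sigma\,\mathrm{id}$ with parameter $1/n$. Mollify them at scale $n^{-2}$ and subtract their values at $0$. This defines $\gamma_n$ and $\alpha_n-\sigma\,\mathrm{id}$, which converge as graphs and have the stated properties for large $n$. Let $f_n\in C^\infty(\overline\Omega)$ converge to $f$ boundedly a.e.

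Let $z_0=\Delta u_0-\xi_0+\lambda u_0+f$ realize $[u_0]$, and define $u_{0,n}\in H^1_0$ by
$$-\Delta u_{0,n}+\gamma_n(u_{0,n})=f_n+\lambda u_0-z_0 .$$
By (F1), $u_{0,n}\to u_0$ in $C^1$. The initial residual $z_0+\lambda(u_{0,n}-u_0)$ therefore tends uniformly to $z_0$.

By Step 1 and (F1), a subsequence of the solutions $u_n$ converges in $C([0,T];C^1(\overline\Omega))$, while $\partial_tu_n$, $z_n$ and $\gamma_n(u_n)$ stay bounded. The limit satisfies $\xi\in\gamma(u)$.

If $r_n\to r$ and $\gamma_n(r_n)$ is bounded, then $\int_0^{r_n}\gamma_n\to j(r)$ by dominated convergence. So the energies converge at every time. Now (F2) and (F3) give $z\in\alpha(u_t)$, and (7) again passes to the limit. ∎

**Extension to $X$.** Theorem 1 and Proposition 5 define a semigroup on $D$. Let $u_0\in X_R$ and $u_0^\varepsilon=(I+\varepsilon\partial\Phi)^{-1}u_0$. This resolvent fixes $0$, decreases $\Phi$, and does not increase $\|(u-v)^+\|_\infty$. Thus $u_0^\varepsilon\in D\cap X_R$.

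Moreover $u_0^\varepsilon\to u_0$ in $L^2$. The convergence holds in $H^1_0$ too, because $\Phi(u_0^\varepsilon)\le\Phi(u_0)$ and both terms of $\Phi$ are lower semicontinuous.

By (2), $S(t)u_0^\varepsilon$ is Cauchy for $\|\cdot\|_*$. By (5) and (6), it stays in a fixed $X_{R'}$, which is closed in $L^2$. Define $S(t)u_0$ as its $L^2$ limit. Since $\|\cdot\|_*$ is lower semicontinuous for $L^2$ convergence, the convergence also holds in $\|\cdot\|_*$. The estimates (2) and the semigroup law pass to the limit. By (2), the extension is unique and contains every strong solution starting in $X$.

## 4. Two measure estimates

Call a continuous function $g$ on a closed cylinder or strip *admissible* if, locally in the interior of $\{g>0\}$, the distribution $g_t$ is a bounded function and the distribution $\Delta g$ is bounded below. In pointwise statements, $\Delta g$ denotes the density of the absolutely continuous part of this measure.

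The first lemma is the Krylov–Tso form of the Alexandrov–Bakelman–Pucci estimate [Ts], adapted to this class.

**Lemma 6.** *Let $g$ be admissible on $\overline B_\rho\times[t_1,t_2]$, with $g\le0$ on the parabolic boundary and $m=\max g>0$. Let $\Gamma$ be the set of points $(x,t)$ for which some affine function $\ell$ on $\mathbb R^N$ satisfies*
$$
\tfrac m4\le\ell\le\tfrac{3m}4\ \text{ on }\overline B_\rho,\qquad g\le\ell\ \text{ on }\overline B_\rho\times[t_1,t],\qquad g(x,t)=\ell(x).
$$
*Then*
$$m^{N+1}\le C_N\rho^N\int_\Gamma (g_t)^+\big((-\Delta g)^+\big)^N .$$

*Proof.* Center the ball at $0$. The pairs $(q,c)$ for which $\ell=c+q\cdot x$ satisfies the first condition form a set of measure $c_Nm^{N+1}\rho^{-N}$. Fix $t'<t_2$ such that $g>3m/4$ somewhere before time $t'$.

Let $g_\varepsilon$ be mollifications of a continuous extension of $g$. Define $\Gamma_\varepsilon$ as above for $g_\varepsilon$, with the same $m$ and with $t\le t'$. For small $\varepsilon$, each such $\ell$ is reached by $g_\varepsilon$ for a first time, at an interior point which lies in $\Gamma_\varepsilon$. There
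$$\partial_tg_\varepsilon\ge0,\qquad D^2g_\varepsilon\le0,\qquad (q,c)=(\nabla g_\varepsilon,\ g_\varepsilon-x\cdot\nabla g_\varepsilon).$$
The last map has Jacobian $\partial_tg_\varepsilon\det D^2g_\varepsilon$. The area formula and the arithmetic–geometric mean inequality give the claimed estimate for $g_\varepsilon$ and $\Gamma_\varepsilon$.

All limit points of $\Gamma_\varepsilon$ lie in $\Gamma\cap\{t\le t'\}$. Near this compact set the integrands are uniformly bounded, by admissibility, and converge a.e. The reverse Fatou lemma completes the proof. ∎

For $0<a_1\le a_2$, put
$$Pw=\min(a_1w_t,a_2w_t)-\Delta w,\qquad Q=B_1\times(0,1).$$
The next lemma is a weak Harnack estimate that requires no inequality where $w$ decreases quickly. Its proof follows the contact-set method of Savin [Sa] and Wang [Wa].

**Lemma 7.** *For each $\varepsilon\in(0,1)$ there is $\eta=\eta(N,a_1,a_2,\varepsilon)\in(0,1)$ with the following property. Let $6\le T\le7$, and let $w\le1$ be admissible on $\mathbb R^N\times[0,T]$, with*
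$$Pw\le\eta\quad\text{a.e. on }\{w>0,\ w_t\ge-1\}.$$
*If $w(0,T)\ge1-\eta$, then $|\{w<1-\varepsilon\}\cap Q|\le\varepsilon|Q|$.*

*Proof.* Put $v=1-w\ge0$ and $P^*v=\max(a_1v_t,a_2v_t)-\Delta v$. The operator $P^*$ is subadditive, and $P^*v\ge-\eta$ a.e. on $\{v<1,v_t\le1\}$.

For $b>0$, let $\mathcal P_b$ consist of the functions $b(t-\bar t-|x-\bar x|^2)$ with $\bar t\ge0$. Equivalently, these are the functions $b(t-|x|^2)+\text{affine}(x)$ that are nonpositive at $t=0$. Let $A_b$ be the set of points $(x,t)$ for which some $p\in\mathcal P_b$ satisfies
$$p\le v\ \text{ on }\mathbb R^N\times[0,t],\qquad p(x,t)=v(x,t).$$
The sets $A_b$ are closed and increase with $b$, and $v\le7b$ on $A_b$. The first contact of $\eta(t-T+1-|x|^2)$ with $v$ shows that
$$
A_\eta\cap(\overline B_1\times[5,T])\ne\emptyset. \tag{8}
$$

We claim that there are $M,L,C$, depending only on $N,a_1,a_2$, such that
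$$
|Q\setminus A_b|\le C\,\big|(A_{(M+1)b}\setminus A_b)\cap(B_4\times(0,T))\big| \tag{9}
$$
whenever $b\ge\eta$ and $7b(1+L)<1$.

Granting this, sum (9) over $b=b_k=(M+1)^k\eta$ for $0\le k<n$. We obtain $|Q\setminus A_{b_n}|\le C'/n$. Choose $n$ with $C'/n\le\varepsilon|Q|$, and then $\eta$ with $7b_n(1+L)<\varepsilon$. Since $v<\varepsilon$ on $A_{b_n}$, the lemma follows.

*Rescaling.* To prove (9), fix $(x,t)\in Q\setminus A_b$. By (8), there is a least $r>0$ such that $A_b$ meets $\overline B_r(x)\times\{t+r^2\}$. Let $p\in\mathcal P_b$ belong to such a contact point, and set
$$V(y,s)=\frac{(v-p)(x+ry,\ t+r^2s)}{br^2}.$$
Then $V\ge0$ for $s\le1$, and $V(y_0,1)=0$ for some $|y_0|\le1$. With $C_0=1+a_2+2N$, the restrictions on $b$ give
$$
P^*V\ge-C_0\quad\text{a.e. on }\{V\le L,\ V_s\le L\}. \tag{10}
$$

*A barrier.* For $\frac12\le s\le1$, let
$$G=\varsigma^{-k}e^{-a_2|y|^2/\varsigma},\qquad \varsigma=s-\tfrac12+s_0,\qquad k=\frac{2Na_2+1}{a_1},$$
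where $0<s_0\le\frac12$. For $a\in[a_1,a_2]$ we compute
$$
aG_s-\Delta G=\frac G\varsigma\Big((a-4a_2)\frac{a_2|y|^2}{\varsigma}-ak+2Na_2\Big)\le-G .
$$
Put $\theta=\frac12e^{-2a_2}$. Fix $s_0$ so small that $G(y,\frac12)\le\theta$ for $|y|\ge\frac14$. Let $\psi=2C_0(G-\theta)/\theta$. Then $\psi(y_0,1)>0$, and $P^*\psi<-C_0$ on the bounded set $\{\psi>0\}$. Set
$$C_1=\sup\psi,\qquad M=32C_1,\qquad L=\max(M,\sup\psi_s).$$

Suppose that $V\ge\psi$ at $s=\frac12$. Lemma 6, applied to $\psi-V$ on a large cylinder, gives a set of positive measure on which $V<\psi$, $V_s<\psi_s$ and $\Delta V>\Delta\psi$. There $P^*V\le P^*\psi<-C_0$, contradicting (10). Hence $V(y_1,\frac12)<C_1$ for some $|y_1|<\frac14$.

*New contact points.* Let $\rho=\frac14$ and $Z=\overline B_\rho(y_1)\times[\frac12-\rho^2,\frac12]$. Put
$$\varphi=M\big(\rho^2-|y-y_1|^2+s-\tfrac12\big),\qquad g=\varphi-V .$$
Then $g\le0$ on the parabolic boundary of $Z$, and $C_1\le\max_Zg\le M\rho^2$. On $Z\cap\{g>0,g_s>0\}$, inequality (10) yields
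$$a_1g_s-\Delta g\le C_0+(a_2+2N)M .$$
By Lemma 6, the contact set $\Gamma\subset Z$ has measure at least $c(N,a_1,a_2)>0$.

Let $\ell$ be the affine function belonging to a point of $\Gamma$. It is positive on $\overline B_\rho(y_1)$, and $|\nabla\ell|\le M\rho$. Thus $\varphi-\ell\le0$ at every point outside $Z$ with $s\le\frac12$. It follows that $\varphi-\ell\le V$ everywhere up to the contact time.

In the original variables, $p+br^2(\varphi-\ell)$ belongs to $\mathcal P_{(M+1)b}$. So the contact point lies in $A_{(M+1)b}$. It does not lie in $A_b$, because $Z\subset\{|y|^2\le s<1\}$ and $r$ was minimal.

Thus each point of $Q\setminus A_b$ is the center of a parabolic ball $B_r(x)\times(t-r^2,t+r^2)$ in which the set on the right of (9) occupies at least a fixed fraction. Vitali's covering lemma gives (9). ∎

## 5. Eventual regularity

The key step shows that small oscillation in time forces a bound on $u_t$. The constants do not depend on $\gamma$, on $f$, or on the growth of $\alpha$.

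**Proposition 8.** *There are $\omega_0,C>0$, depending only on $N,\sigma,\Lambda,\delta,\lambda$, with the following property. Let $u$ be a solution starting in $D$, and suppose that*
$$\|u(t)-u(s)\|_\infty\le\omega<\omega_0\qquad\text{for } s,t\in[t_0,t_0+2].$$
*Then $|u_t|\le C\omega^{1/3}$ a.e. in $\Omega\times[t_0+\frac12,t_0+\frac32]$.*

*Proof.* By the approximation in Proposition 5, we may assume that the data and $u$ are smooth, with $\alpha'\le\Lambda$ on $[-2\delta,2\delta]$. Take $a_1=\sigma$, $a_2=\Lambda$, and let $\eta$ be given by Lemma 7 for $\varepsilon=\frac13$.

Suppose that on a closed interval $J$ we have
$$
|u(x,t)-u(x,s)|\le K|t-s|+r^3\qquad(x\in\Omega,\ s,t\in J), \tag{11}
$$
where $K':=K+r\le\delta$ and $\lambda\delta r\le\eta$. Let $J'$ be $J$ shortened by $7r^2$ at each end. We show that
$$
|u(x,t)-u(x,s)|\le K'|t-s|+(1-\eta)r^3\qquad(x\in\Omega,\ s,t\in J'). \tag{12}
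$$

Introduce the Lipschitz envelopes in time,
$$
\overline u(x,t)=\max_{s\in J}\big(u(x,s)-K'|t-s|\big),\qquad \underline u(x,t)=\min_{s\in J}\big(u(x,s)+K'|t-s|\big).
$$
Put $w_1=\overline u-u$ and $w_2=u-\underline u$, extended by zero outside $\Omega$. By (11),
$$
w_1,w_2\ge0,\qquad w_1+w_2\le r^3, \tag{13}
$$
and the extrema are attained with $|s-t|\le r^2$.

For $t$ at distance more than $r^2$ from the ends of $J$, we therefore have
$$\overline u(x,t)=\max_{|h|\le r^2}\big(u(x,t+h)-K'|h|\big).$$
So $w_1$ is locally semiconvex in $(x,t)$ for $x\in\Omega$, and hence admissible. The same holds for $w_2$.

By Alexandrov's theorem, $\overline u$ is twice differentiable at a.e. point of $\{w_1>0\}$. At such a point let $h$ be a maximizer. Then $\overline u_t=u_t(x,t+h)$ and $\Delta\overline u\ge\Delta u(x,t+h)$. Also,
$$0<u(x,t+h)-u(x,t)\le Kr^2+r^3\le\delta r^2 .$$
Subtract the equations at times $t+h$ and $t$. The source cancels and the $\gamma$-term is nonnegative, so
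$$\alpha(\overline u_t)-\alpha(u_t)-\Delta w_1\le\lambda\delta r^2 .$$
If $\partial_tw_1\ge0$, the $\alpha$-difference is at least $\sigma\partial_tw_1$. If $-\delta\le\partial_tw_1<0$, both arguments lie in $[-2\delta,2\delta]$, since $|\overline u_t|\le\delta$. The difference is then at least $\Lambda\partial_tw_1$. The argument for $w_2$ is symmetric. Hence
$$
Pw_i\le\lambda\delta r^2\quad\text{a.e. on }\{w_i>0,\ \partial_tw_i\ge-\delta\},\qquad i=1,2. \tag{14}
$$

Fix $x\in\Omega$ and $s<t$ in $J'$. If $t-s\ge r^2$, then (12) follows directly from (11). Otherwise, set
$$\widetilde w_i(y,\tau)=r^{-3}w_i\big(x+ry,\ s+r^2(\tau-6)\big),\qquad 0\le\tau\le7 .$$
By (13) and (14), $\widetilde w_i\le1$, and $P\widetilde w_i\le\lambda\delta r\le\eta$ a.e. on $\{\widetilde w_i>0,\ \partial_\tau\widetilde w_i\ge-1\}$.

Since $\widetilde w_1+\widetilde w_2\le1$, one of the two functions is at most $\frac12$ on at least half of $Q$. For that index, Lemma 7 forces $\widetilde w_i(0,T)<1-\eta$ for all $T\in[6,7]$. Thus both $w_i(x,s)$ and $w_i(x,t)$ are less than $(1-\eta)r^3$. For either value of $i$, this implies (12) by the definition of the envelopes.

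Now iterate, starting from $J=[t_0,t_0+2]$ and $K=0$, with $r_k=(1-\eta)^{k/3}\omega^{1/3}$. If $\omega_0$ is small, then
$$\sum_k r_k=C\omega^{1/3}\le\delta,\qquad \lambda\delta r_0\le\eta,\qquad 7\sum_k r_k^2\le\tfrac12 .$$
Letting $k\to\infty$ proves the proposition. ∎

**Proposition 9.** *There is $L_0>0$ such that for each $K\in(0,\delta]$ there is $\varepsilon_K>0$ with the following property. If $u$ starts in $D$, $\|u(t_0)\|_\infty\le\rho_0$, and*
$$\int_{t_0}^{t_0+L_0+2}\!\!\int_\Omega zu_t\le\varepsilon_K,$$
*then $|u_t|\le K$ a.e. in $\Omega\times[t_0+L_0+\frac12,\ t_0+L_0+\frac32]$.*

*Proof.* Take $t_0=0$, and suppose the integral is at most $\varepsilon\le\delta^2$. By (5), $|u|\le\rho_0$. Distinguishing whether $|u_t|\le\sqrt\varepsilon$ gives
$$|z|\le\Lambda\sqrt\varepsilon+zu_t/\sqrt\varepsilon .$$
Hence there is $s\in(0,1)$ at which (1) holds and $\|z(s)\|_1\le C\sqrt\varepsilon$.

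Let $\phi\in H^2\cap H^1_0$ solve $-\Delta\phi+\xi_\phi=f+\lambda u(s)$ with $\xi_\phi\in\gamma(\phi)$, and put $w=u-\phi$. By (F1), $|w|\le C_2$, where $C_2$ depends only on the data. Set $L_0=C_2/\delta$. We have
$$
z-\Delta w+\xi-\xi_\phi=\lambda(u-u(s)). \tag{15}
$$
Testing at time $s$ gives $\|\nabla w(s)\|_2^2\le C\sqrt\varepsilon$. Also $\sigma\iint w_t^2\le\varepsilon$. Therefore
$$
\|w\|^2_{L^2(\Omega\times(0,L_0+2))}\le C\sqrt\varepsilon. \tag{16}
$$

Extend $w$ by zero to a ball containing $\Omega$. For $T\in[L_0,L_0+2]$ and $\theta>0$, let $g=w-\theta-\delta(T-t)$ for $0\le t\le T$. This function is admissible and nonpositive on the parabolic boundary.

On $\{g>0,g_t>0\}$ we have $u_t=g_t-\delta$, so $z\ge\sigma g_t-\Lambda\delta$. There (15) gives
$$\sigma g_t-\Delta g\le\Lambda\delta+2\lambda\rho_0 .$$
By Lemma 6 and (16),
$$(\max g^+)^{N+1}\le C|\{w>\theta\}|\le C\theta^{-2}\sqrt\varepsilon .$$
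Thus $w(T)\le2\theta$ when $\varepsilon$ is small in terms of $\theta$. The same holds for $-w$. So the oscillation of $u$ in time on $[L_0,L_0+2]$ is at most $4\theta$. Choose $\theta$ small and apply Proposition 8. ∎

*Proof of Theorem 2(a).* Let
$$\mathcal B_0=\{u\in D:\|u\|_\infty\le\rho_0,\ [u]\le\Lambda\delta\},$$
and fix $R_0$ with $\mathcal B_0\subset X_{R_0}$. For data in $D\cap X_R$, (5) and (6) give
$$
\int_0^\infty\!\!\int_\Omega zu_t\le C(R),\qquad \|u(t)\|_\infty\le\rho_0\ \text{ for }t\ge R/c_0. \tag{17}
$$
Take more than $C(R)/\varepsilon_\delta$ consecutive intervals of length $L_0+2$, starting at time $R/c_0+1$. One of them satisfies the hypothesis of Proposition 9 with $K=\delta$. Since $|u_t|\le\delta$ implies $|z|\le\Lambda\delta$, the trajectory visits $\mathcal B_0$ at some time in $[1,T_R']$, where $T_R'$ depends only on $R$ and the data.

In particular, a trajectory starting in $\mathcal B_0$ returns to $\mathcal B_0$ repeatedly, with gaps in $[1,T'_{R_0}]$. By (7), it satisfies $[u(t)]\le e^{\mu T'_{R_0}}\Lambda\delta$ for all $t$. Hence
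$$\mathcal B_1=\overline{\textstyle\bigcup_{t\ge0}S(t)\mathcal B_0}$$
is a compact, positively invariant subset of some $D_{R_*}$, on which $\|u\|_\infty\le\rho_0$. The closure is taken in the sup norm.

Put $\mathcal B=S(1)\mathcal B_1$ and $T_R=T_R'+1$. Then $S(t)(D\cap X_R)\subset\mathcal B$ for $t\ge T_R$. The approximation in Section 3 extends this to $X_R$. The uniform bounds follow from (7) and (F1). ∎

## 6. The dimension bound

In this section $a_1=1$ and $a_2=2\kappa$. Let $\mathcal W$ be the set of admissible functions on $\mathbb R^N\times[0,1]$ such that
$$0\le w\le3,\qquad Pw\le3\ \text{ a.e. on }\{w>0\}.$$
This class depends only on $N$ and $\kappa$, and is invariant under spatial translations.

**Lemma 10.** *(i) There is $\varepsilon_1=\varepsilon_1(N,\kappa)>0$ such that, for $w\in\mathcal W$,*
$$\int_0^1\!\!\int_{B_1(x_0)}w\le\varepsilon_1\quad\Longrightarrow\quad w(x_0,1)\le\tfrac12 .$$
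*(ii) $\mathcal W$ is precompact in $L^1(U\times(0,1))$ for every bounded open set $U$.*

*Proof.* (i) Suppose that $w(x_0,1)>\frac12$. Apply Lemma 6 on $\overline B_1(x_0)\times[0,1]$ to
$$g=w-\tfrac14-3(|x-x_0|^2+1-t).$$
We have $\max g\ge\frac14$, and $g_t-\Delta g\le3+6\kappa+6N$ on $\{g>0,g_t>0\}$. Hence $\{w>\frac14\}$ has measure at least $c(N,\kappa)>0$ in this cylinder. Any $\varepsilon_1<c/4$ will do.

(ii) Let $w_n\in\mathcal W$. Pass to a subsequence such that $w_n\to w$ weakly-$*$ in $L^\infty$, and such that $\sup_Ow_n$ converges for each $O$ in a countable base of $\mathbb R^N\times(0,1)$. Define the upper semicontinuous function
$$\overline w(Z)=\inf_{O\ni Z}\ \lim_n\ \sup_Ow_n .$$
Then $\limsup w_n\le\overline w$ pointwise. For each $Z$ there are points $(x_n,t_n)\to Z$ with $w_n(x_n,t_n)\to\overline w(Z)$.

We claim that $w\ge\overline w$ a.e. Let $Z$ be a Lebesgue point of $w$ with respect to parabolic balls, with $m=\overline w(Z)>0$. Fix $\varepsilon\in(0,1)$, take $\eta$ from Lemma 7, and put $m'=(1+\eta)m$.

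For large $n$, we have $w_n\le m'$ on a fixed neighborhood of $Z$. Since $w_n\le3$, there is $A>0$ such that, for all small $r$ and large $n$,
$$
\widetilde w_n(y,s)=\frac{w_n(x_n+ry,\ t_n+r^2(s-6))-Ar^2|y|^2}{m'}\le1\quad\text{on }\mathbb R^N\times[0,6].
$$
On $\{\widetilde w_n>0\}$ we have $P\widetilde w_n\le r^2(3+2NA)/m'$, which is at most $\eta$ for small $r$. Also $\widetilde w_n(0,6)\to1/(1+\eta)>1-\eta$.

By Lemma 7, the mean of $w_n$ over $B_r(x_n)\times(t_n-6r^2,t_n-5r^2)$ is at least $(1-\varepsilon)^2m$. Letting $n\to\infty$, then $r\to0$, and finally $\varepsilon\to0$ proves the claim.

On $U\times(0,1)$ we have
$$\int|w_n-\overline w|=2\int(w_n-\overline w)^+-\int(w_n-\overline w).$$
The first term tends to $0$ by dominated convergence. The last integral has a nonnegative limit by the claim. Hence $w_n\to\overline w$ in $L^1$. ∎

*Proof of Theorem 2(b).* Choose $K\in(0,\delta]$ and $a_0>0$ such that $a_0\le\alpha'\le2\kappa a_0$ a.e. on $[-K,K]$. Put $\tau=a_0/\lambda$. Call an integer $k\ge0$ *good* for a trajectory if $|u_t|\le K$ a.e. in $\Omega\times[k\tau,(k+1)\tau]$, and *bad* otherwise.

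**Step 1: there are boundedly many bad indices.** Consider a trajectory in $\mathcal B$. By (17), the number of integers $t_0\ge0$ for which the hypothesis of Proposition 9 fails is uniformly bounded. So $|u_t|\le K$ outside $[0,L_0+\frac12]$ and a bounded number of unit intervals. Each such trajectory therefore has at most $n_b$ bad indices, with $n_b$ independent of the trajectory.

**Step 2: covering on a good interval.** Let $\mathcal F$ be a family of trajectories in $\mathcal B$ for all of which $k$ is good. Suppose its sup-norm diameter at time $k\tau$ is at most $d$. We show that $\mathcal F$ splits into at most $2^{d_*}$ families of diameter at most $d/2$ at time $(k+1)\tau$, where
$$d_*=C(N,\kappa)\lambda^{N/2}|\Omega| .$$

For $u,v\in\mathcal F$, put
$$w_{uv}(x,t)=d^{-1}(u-v)\big(\lambda^{-1/2}x,\ (k+t)\tau\big)$$
on $\Omega'\times[0,1]$, where $\Omega'=\lambda^{1/2}\Omega$, and extend it by zero. Monotonicity of $\gamma$ gives $Pw_{uv}\le w_{uv}$ a.e. on $\{w_{uv}>0\}$. Lemma 4, applied to $e^{-t}w_{uv}-1$, gives $w_{uv}\le e<3$. By symmetry, both $w_{uv}^+$ and $w_{uv}^-$ belong to $\mathcal W$.

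Tile $\mathbb R^N$ by unit cubes $U$, and let $U^*$ be the concentric cube of side $3$. By Lemma 10(ii), the set $\mathcal W-\mathcal W$ splits into $n_0(N,\kappa)$ classes of diameter at most $\varepsilon_1$ in $L^1(U^*\times(0,1))$.

Call $U$ *active* if $3|U^*\cap\Omega'|>\varepsilon_1$. There are at most $3^{N+1}|\Omega'|/\varepsilon_1$ active cubes. Fix $v\in\mathcal F$, and sort the trajectories $u\in\mathcal F$ according to the class of $w_{uv}$ on each active cube. This produces at most $2^{d_*}$ families, with
$$d_*=3^{N+1}\varepsilon_1^{-1}(\log_2n_0)\,\lambda^{N/2}|\Omega| .$$

Let $u,u'$ lie in the same family. Then $w_{uu'}=w_{uv}-w_{u'v}$ has norm at most $\varepsilon_1$ in $L^1(U^*\times(0,1))$ for every active cube. The same holds for inactive cubes, because $|w_{uu'}|\le3$. Lemma 10(i), applied to $w_{uu'}^\pm$, yields $|w_{uu'}(\cdot,1)|\le\frac12$, as required.

**Step 3: the global attractor.** Sort the trajectories in $\mathcal B$ by their set of bad indices below $n$. This gives at most $(n+1)^{n_b}$ families. Apply Step 2 at each good index. At a bad index, diameters grow by a factor of at most $e^{\mu\tau}$, by (2). Therefore
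$$
S(n\tau)\mathcal B\ \text{ is covered by at most }(n+1)^{n_b}2^{d_*n}\text{ sets of diameter at most } C2^{-n}. \tag{18}
$$
Since $\mathcal B$ is compact, positively invariant and absorbing, the set $\mathcal A=\bigcap_{t\ge0}S(t)\mathcal B$ is compact, invariant, and attracts every $X_R$. The polynomial factor in (18) does not affect the dimension, so $\dim_F\mathcal A\le d_*$.

**Step 4: the exponential attractor.** We use the standard construction from nets; compare [EFNT]. By (18), $S(n\tau)\mathcal B$ contains a $C2^{-n}$-net $F_n$ with at most $(n+1)^{n_b}2^{d_*n}$ points. Put
$$\mathcal M=\overline{\textstyle\bigcup_{n\ge0}\bigcup_{t\ge0}S(t)F_n}\subset\mathcal B .$$
This set is compact and positively invariant. For $t\ge n\tau$ we have $\operatorname{dist}(S(t)\mathcal B,\mathcal M)\le C2^{-n}$. Hence $\mathcal A\subset\mathcal M$, and the attraction is exponential with $\nu=(\ln2)/\tau$.

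For every $n$,
$$\mathcal M\subset S(n\tau)\mathcal B\ \cup\ \bigcup_{k<n}\ \bigcup_{0\le t\le n\tau}S(t)F_k .$$
Trajectories in $\mathcal B$ are uniformly Lipschitz in time. So the second set consists of at most $n(n+1)^{n_b}2^{d_*n}$ curves of length $O(n)$. Thus $\mathcal M$ is covered by $O(n^{n_b+2}2^{(d_*+1)n})$ sets of diameter $C2^{-n}$. This gives $\dim_F\mathcal M\le d_*+1$. ∎

*Proof of Theorem 2(c).* The set $\mathcal B$ is bounded in $C^{1,1/2}(\overline\Omega)$. By interpolation, $\|u-v\|_{C^1}\le C\|u-v\|_\infty^{1/3}$ on $\mathcal B$.

Under the additional hypotheses, trajectories in $\mathcal B_1$ take values in a fixed compact subinterval of the domain of $\gamma$, because $u$ and $\gamma(u)$ are bounded. Their time derivatives are also bounded. So (F4) applies uniformly to their time difference quotients. It bounds $u_t(t)$ in some $C^\theta(\overline\Omega)$ for $t\ge1$.

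By (1), $\Delta u+f$ is then bounded in $C^\theta(\overline\Omega)$ for $u\in\mathcal B$. By Schauder's estimate, differences of elements of $\mathcal B$ are bounded in $C^{2,\theta}(\overline\Omega)$. Interpolation gives
$$d_\infty(u,v)\le C\|u-v\|_\infty^{\theta/(2+\theta)}\qquad(u,v\in\mathcal B).$$
These Hölder inequalities transfer attraction, exponential attraction and finite dimensionality to the stronger metrics. ∎

*Proof of Corollary 3.* For linear $\alpha$, solutions of the $L^2$ semigroup are strong for $t>0$, and $\Phi(u(1))$ is bounded in terms of $\|u(0)\|_2$ [Br, Ch. III]. Kato's inequality gives
$$\sigma|u|_t-\Delta|u|\le\lambda|u|+|f|,$$
which bounds $\|u(1)\|_\infty$ in terms of $\|u(0)\|_2$. Hence bounded sets enter some $X_R$ at time $1$, and $\mathcal A$ is the $L^2$ attractor. Now apply (3) with $\kappa=1$. ∎

The equation in [PPZ] is $u_t-k\Delta u+\beta(u)\ni g(u)$, where $\beta$ is a coercive maximal monotone graph, $g$ is bounded, and $g'\le L$. Choose $c\in\beta(0)-g(0)$. Corollary 3 applies with
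$$\sigma=1/k,\qquad\lambda=L/k,\qquad\gamma=(\beta+L\,\mathrm{id}-g-c)/k,\qquad f=-c/k .$$
It gives $\dim_F\mathcal A\le C_N|\Omega|(L/k)^{N/2}$.

## 7. Sharpness

**The order in (3) is optimal.** Take $\alpha=\mathrm{id}$, $\gamma(r)=r^3$ and $f=0$. The attractor contains the unstable manifold of $0$ [Te]. Its dimension is the number of Dirichlet eigenvalues below $\lambda$. By Weyl's law this is asymptotic to $c_N\lambda^{N/2}|\Omega|$.

In the next two examples $W(r)=r^2/2$ and $f=0$. We write this as $\gamma(r)=2r$ and $\lambda=1$.

**Hypothesis (H2) cannot be dropped.** Suppose $\alpha(0)$ is a nondegenerate interval. Every $u\in D$ with $\Delta u-u\in\alpha(0)\cap[-1,1]$ a.e. is stationary. These states lie in one $X_R$ and contain cubes of every finite dimension. So no finite-dimensional attractor exists.

**For $N\ge4$, the regularization theorem of [SS] is false in $\mathcal X_2$.** In these dimensions there are nonnegative, unbounded, compactly supported $H^2$ functions. Mollifying and multiplying by small constants, we obtain $0\le\varphi_n\in C_c^\infty(\Omega)$ with
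$$\|\varphi_n\|_{H^2}\le2^{-n},\qquad \max\varphi_n\ge n^3 .$$
Let $u_0=\sum_n\varphi_n\in\mathcal X_2$. Choose a smooth odd $\alpha$ with $\alpha'\ge1$ and $\alpha(n)\ge e^n[\varphi_n]$ for all $n$.

By (7), $|\partial_tS(t)\varphi_n|\le n$ for $t\le n$. Hence $\max S(t)\varphi_n\ge n^3-n^2$ for such $t$. By Theorem 1, any strong solution with datum $u_0$ satisfies $u(t)\ge S(t)\varphi_n$ for all $n$. It is therefore unbounded at every time. Thus the $L^\infty$ condition in the definition of $X$ cannot be removed from Theorem 2(a).
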